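\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\def\ca{{\mathcal A}}
\def\cb{{\mathcal B}}
\def\cc{{\mathcal C}}
\def\ci{{\mathcal I}}
\def\ck{{\mathcal K}}
\def\cp{{\mathcal P}}
\def\ct{{\mathcal T}}
\def\cv{{\mathcal V}}
\def\bc{{\mathbb C}}
\def\br{{\mathbb R}}
\def\eps{\varepsilon}
\def\sa{\mathrm{sa}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\val}{val}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Dfn}[Thm]{Definition}
\newtheorem{exmp}[Thm]{Example}
\newtheorem{rem}[Thm]{Remark}

\begin{document}
\title[Spectral triples for arbitrary extensions]{Spectral triples for arbitrary extensions and their degenerations}
\author{Claude}
\date{Autonomous unpublished manuscript}

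\begin{abstract}
Let $\ct$ be a separable unital C*-algebra and $\ci$ a closed ideal. We show that every metric spectral triple for $\ct/\ci$ extends isometrically to $\ct$. The extension belongs to a two parameter family which has both of the degenerations found by Christensen and Ivan for Toeplitz type extensions by the compacts. No splitting and no compatibility with the Dirac operator is assumed.

A finitely summable triple has a finitely summable extension if and only if $\ct$ has some finitely summable triple. If $\ci$ is prime, for instance the compacts, the same holds for each exponent separately. The limit geometry on the unitarized ideal can be prescribed, and $\ct$ can be collapsed onto the quotient if and only if the extension is approximately split.
\end{abstract}

\maketitle

\section*{Introduction}

The Toeplitz algebra is often pictured as a quantum disc whose boundary is the unit circle. In this example the extension and the geometry of the boundary have a common source, since the Hardy projection is a spectral projection of $-i\,d/d\theta$. For an ordinary disc no such coincidence is needed: by a theorem of Hausdorff \cite{Ha}, any compatible metric on a closed subset of a metrizable space extends to the whole space. We will show that it is not needed for Connes' spectral triples \cite{Co} either. Throughout,
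\[
0\longrightarrow\ci\longrightarrow\ct\overset{q}{\longrightarrow}\ca\longrightarrow0
\]
is an exact sequence of nonzero separable C*-algebras with $\ct$ unital, and $\cc:=\ci+\bc1$.

\begin{Dfn}
A \emph{spectral triple} $(A,H,D)$ for $\ca$ consists of a faithful unital representation on $H$, a self-adjoint operator $D$ with compact resolvent, and a dense unital $*$-subalgebra $A$ whose elements preserve $\dom D$ and satisfy $L_D(a):=\|[D,a]\|<\infty$. It is \emph{$s$-summable} if $\Tr(1+D^2)^{-s/2}<\infty$. It is \emph{metric} if
\[
\dist(\phi,\psi):=\sup\{|\phi(a)-\psi(a)| : a\in A_\sa,\ L_D(a)\le1\}
\]
is a metric for the w*-topology on the state space $S(\ca)$. A spectral triple $(A_t,K,D_t)$ for $\ct$ \emph{extends} $(A,H,D)$ if $q(A_t)=A$ and
\[
L_D(a)=\inf\{L_{D_t}(x) : x\in(A_t)_\sa,\ q(x)=a\}\qquad(a\in A_\sa).
\]
Then $S(\ca)$ lies isometrically in $S(\ct)$, and we call the Hausdorff distance between these two sets the \emph{width} of the extended triple.
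\end{Dfn}

Christensen and Ivan \cite{CI} studied the case where $\ci$ is the algebra $\ck$ of compact operators and $\ct$ is of Toeplitz type. This means that $\ct$ arises by compression with a projection $P$ which commutes with $D$ and for which the commutators $[PD,a]$ are bounded. They constructed Dirac operators $D_{\alpha,\beta}$, $\alpha\beta\le1$, which inherit the summability and the metric property of $D$. The corresponding spaces vary continuously in Rieffel's quantum Gromov--Hausdorff distance $\dist_q$ \cite{RiMem}, tend to the unitarized compacts as $\alpha\to0$, and return the given seminorm as $\beta\to0$. Hawkins and Zacharias \cite{HZ} constructed metric triples for ideals $\ck\otimes\cb$, again under a Toeplitz type hypothesis, and Bhatt, Guin and Saurabh \cite{BGS} have recently proved convergence theorems in that setting. Earlier, Chakraborty \cite{Ch} had obtained Lip-norms, without Dirac operators, from a positive splitting. Extensions of Toeplitz type have completely positive splittings, so for instance the non-invertible extensions of $C^*_r(\mathbb F_2)$ \cite{HT} are outside the scope of \cite{CI,HZ}, although this algebra has a metric triple \cite{OR}.

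We remove the hypotheses on the extension and on the ideal. Every spectral triple extends (Theorem \ref{extend}). If it is metric, Theorem \ref{main} gives metric triples
\[
D_{\alpha,\beta}=\begin{pmatrix}\frac1\alpha D&0\\0&\beta D_0\end{pmatrix},\qquad\alpha\beta\le1,
\]
which extend $(A,H,D/\alpha)$. We may fix in advance any number $\rho>\frac12\diam S(\ca)$. By Theorem \ref{lipschitz} the distance between the spaces with parameters $(\alpha,\beta)$ and $(\gamma,\delta)$ is then at most
\[
3\rho\,|\alpha-\gamma|+2\rho\,|\beta^{-1}-\delta^{-1}|,
\]
and the distance to the limit $\alpha=0$, which is given by a metric triple for $\cc$, is at most $2\rho\alpha$. Neither bound depends on the extension. For $\ci=\ck$ the limit seminorm can be taken of the form $\|Nk\|$, exactly as in \cite{CI} (Theorem \ref{compacts}). If no rate is required, the limit can be any prescribed metric triple for $\cc$ with its full Lipschitz algebra (Theorem \ref{prescribed}).

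Summability cannot always be inherited, because $\ct$ may have no triple at all with the required summability. Theorem \ref{summable} says that this is the only obstruction. For prime ideals this holds exponent by exponent, and for arbitrary ideals it holds for finite summability. We have not been able to decide whether the exponent can always be kept when the ideal is not prime.

The restriction $\alpha\beta\le1$ also receives an explanation. Letting $\alpha\beta\to\infty$ would produce extended triples of arbitrarily small width, and by Theorem \ref{collapse} these exist precisely when the extension is approximately split. The price for the generality is that $D_0$ acts on a representation of infinite multiplicity and is not given by a closed formula.

Several of our tools are borrowed. Dirac operators are built from quasicentral approximate units in \cite{BJ,Vo}. The cut-off in Lemma \ref{moments} is a form of Berg's technique \cite{Be} and of the filtration argument in \cite{Vo}. Large masses are used to improve summability in \cite{CI2}. The duality and the catalyst vector in Lemma \ref{cover} are adapted from the quantum adversary bound and the theory of transducers \cite{LM,BJY}.

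\section{Spectral triples associated to an arbitrary extension}

We fix a spectral triple $(A,H,D)$ for $\ca$. Representations of $\ct$ are unital, act on separable spaces and are mostly omitted from the notation. On $H$ the algebra $\ct$ acts through $q$. For a bounded operator $C$ between two representation spaces and a set $\Sigma\subseteq\ct_\sa$ we put
\[
[C,t]:=Ct-tC,\qquad\|C\|_\Sigma:=\sup_{x\in\Sigma}\|[C,x]\|.
\]
For a self-adjoint $F$ we put $L_F(x):=\|[F,x]\|$ if $x$ preserves $\dom F$ and the commutator is bounded, and $L_F(x):=\infty$ otherwise. The elements of $\ct$ with $L_F<\infty$ form a $*$-algebra $\Lip(F)$. An approximate unit $(h_n)$ of positive contractions is \emph{nested} if $h_{n+1}h_n=h_n$. We will use three standard facts.

\begin{itemize}
\item[(F1)] If $F$ has an orthonormal eigenbasis, then $L_F(x)$ is the norm of the matrix $((\lambda_i-\lambda_j)x_{ij})$. In particular $L_F$ is lower semicontinuous.
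\item[(F2)] $\Lip(F)_\sa$ is stable under smooth functional calculus. Suppose $\Lip(F)$ is dense. By applying functions which vanish near $0$ we see that $\Lip(F)\cap\ci$ is dense in $\ci$. So it contains a strictly positive element of $\ci$, and hence a nested approximate unit.
\item[(F3)] Convex combinations of successive blocks of a nested approximate unit can be chosen to form a quasicentral one \cite{Ar}. It is again nested, and the commutators tend to $0$ uniformly on totally bounded sets.
\end{itemize}

\begin{Dfn}
Let $X$ carry a representation of $\ct$ which is faithful on $\ci$. A self-adjoint operator $F$ on $X$ with compact resolvent is \emph{flat} if $\Lip(F)$ is dense and there is a constant $\kappa$ such that, for every $\eta>0$, every $a\in\ca_\sa$ has a self-adjoint lift $x$ with $\|x\|\le\kappa\|a\|$ and $L_F(x)\le\eta$.
\end{Dfn}

\begin{Lemma}\label{assemble}
Let $X$ be as above. Let $y_j$ be compact positive contractions on $X$, let $u_n\in\ci$ be positive contractions tending strongly to $1$ on $X$, and let $t_i\in\ct_\sa$ be elements whose real multiples are dense in $\ct_\sa$. Suppose that
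\[
\sum_j2^j\langle(1-y_j)\xi,\xi\rangle,\qquad
\sum_j2^j\|[y_j,t_i]\|,\qquad
\sum_j2^j\sup_n\|[y_j,u_n]\|
\]
are finite for a total set of vectors $\xi$ and for all $i$. Then the form sum $F:=\sum_j2^j(1-y_j)$ is flat. It has at most as many eigenvalues below $2^{j-1}$ as $y_j$ has above $1/2$.
\end{Lemma}

\begin{proof}
The form is closed and densely defined. Since $F\ge2^j(1-y_j)$, the min-max principle gives the last statement and the compactness of the resolvent. The partial sums $F_m$ converge to $F$ in the strong resolvent sense \cite{Si}. Passing to the limit in
\[
t(1+F_m)^{-1}-(1+F_m)^{-1}t=(1+F_m)^{-1}[F_m,t](1+F_m)^{-1},
\]
we find that every $t$ among the $t_i$ and $u_n$ lies in $\Lip(F)$, and that $[F,t]=-\sum_j2^j[y_j,t]$ is compact. For fixed $j$ we have $\|[y_j,u_n]\|\to0$, so $L_F(u_n)\to0$ by dominated convergence. Hence
\[
L_F\big((1-u_n)t_i(1-u_n)\big)\le2\|t_i\|L_F(u_n)+\|(1-u_n)[F,t_i]\|\to0 .
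\]
Given $a\in\ca_\sa$, write a lift of $a$ as a series of real multiples of the $t_i$ whose norms have sum at most $2\|a\|$. Cut the $k$-th term down as above until its seminorm is at most $2^{-k}\eta$, and apply (F1).
\end{proof}

\begin{Thm}\label{extend}
Flat operators exist. If $F$ is flat, then $D\oplus F$, with the algebra $\Lip(F)\cap q^{-1}(A)$, defines a spectral triple for $\ct$ which extends $(A,H,D)$.
\end{Thm}

\begin{proof}
The second statement follows from the definitions and (F2). For the first, extend a faithful nondegenerate representation of $\ci$ on $X$ to $\ct$, and take dense sequences $(\xi_i)$ in $X$ and $(t_i)$ in $\ct_\sa$. We choose $y_j$ and $u_j$ alternately. From a quasicentral approximate unit for the compacts on $X$ take $y_j$ such that $\langle(1-y_j)\xi_i,\xi_i\rangle$, $\|[y_j,t_i]\|$ and $\|[y_j,u_n]\|$ are at most $4^{-j}$ for $i\le j$ and $n<j$. Then take $u_j$ so far out in an approximate unit for $\ci$ that $\|(1-u_j)y_i\|\le4^{-j}$ for $i\le j$. Now Lemma \ref{assemble} applies.
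\end{proof}

\section{The compact quantum metric spaces $(A_t,L_{\alpha,\beta})$}

The operator $D\oplus F$ keeps the ideal infinitely far from the quotient, so we have to connect the two. By Rieffel's criterion \cite{Ri}, a triple is metric if and only if its \emph{Lipschitz ball} $\{a\in A_\sa:L_D(a)\le1\}$ is totally bounded modulo $\br1$. From now on, except in Section \ref{secsum}, we assume that $(A,H,D)$ is metric, and we put
\[
r:=\tfrac12\diam S(\ca),\qquad B:=\{a\in A_\sa: L_D(a)\le1,\ \|a\|\le r\}.
\]
Then $B$ is totally bounded and the Lipschitz ball is $B+\br1$. Recall also that the vector states $\omega_\xi$ of the finite multiples of a faithful representation are w*-dense in the state space.

\begin{Dfn}
A \emph{link} from a unit vector $\zeta$ to a unit vector $\xi$ is a contraction $C$ with $C\zeta=\xi$.
\end{Dfn}

A link satisfies $C^*\xi=\zeta$, and therefore
\begin{equation}\label{link}
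|\omega_\zeta(t)-\omega_\xi(t)|=|\langle[C,t]\zeta,\xi\rangle|\le\|[C,t]\|.
\end{equation}

\begin{Lemma}\label{moments}
For $d\in\mathbb N$ and $\eps>0$ there is $k\in\mathbb N$ with the following property. Let $(x_i)$ and $(y_i)$ be $d$-tuples of self-adjoint contractions on two Hilbert spaces. Let $\xi,\zeta$ be unit vectors with $|\omega_\xi(w(x))-\omega_\zeta(w(y))|<1/k$ for all words $w$ of length at most $k$. Then some link $C$ from $\zeta$ to $\xi$ satisfies $\|x_iC-Cy_i\|\le\eps$ for all $i$.
\end{Lemma}

\begin{proof}
Suppose there is a counterexample $x^{(k)},y^{(k)},\xi_k,\zeta_k$ for every $k$. Along a subsequence both families of moments converge to those of a state on the universal unital C*-algebra generated by self-adjoint contractions $z_1,\dots,z_d$. Let $\Omega$ be its GNS vector, let $V_n$ be the span of the vectors $w(z)\Omega$ with $w$ of length at most $n$, and let $P_n$ project onto $V_n$. Fix an integer $p>4/\eps$ and put $u:=p^{-1}\sum_{n=0}^{p-1}P_n$. Then $u\Omega=\Omega$. Each $z_i$ is block tridiagonal for this filtration, so $\|[u,z_i]\|\le2/p$.

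Choose polynomials $b_0=1,b_1,\dots,b_l$ such that the $b_j(z)\Omega$ form an orthonormal basis of $V_p$, and define $J_k$ on $V_p$ by $J_kb_j(z)\Omega:=b_j(x^{(k)})\xi_k$. Convergence of the moments gives $J_k^*J_k\to1$ and $(x_i^{(k)}J_k-J_kz_i)u\to0$. The Gram--Schmidt process changes $J_k$ by $o(1)$ into an isometry which still maps $\Omega$ to $\xi_k$. So $J_ku$ is a link from $\Omega$ to $\xi_k$ which intertwines up to $2/p+o(1)$. In the same way we get a link $J_k'u$ from $\Omega$ to $\zeta_k$. For large $k$ the link $J_ku(J_k'u)^*$ gives a contradiction.
\end{proof}

By passing to a finite net and rescaling we obtain the following form of the lemma.
\begin{itemize}
\item[(L)] For a totally bounded $\Sigma\subseteq\ct_\sa$ and $\eps>0$ there is a w*-open neighbourhood $O$ of $0$ in $\ct^*$ such that, whenever $\omega_\xi-\omega_\zeta\in O$, there is a link $C$ from $\zeta$ to $\xi$ with $\|C\|_\Sigma\le\eps$.
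\end{itemize}

\begin{Lemma}\label{hull}
Let $X$ carry a faithful representation of $\ct$, and let $\Sigma\subseteq\ct_\sa$ be totally bounded. Put $L^\Sigma(t):=\sup\|[T,t]\|$, where $T$ runs over the bounded self-adjoint operators on finite multiples of $X$ with $\|T\|_\Sigma\le1$. Then $\{t\in\ct_\sa:L^\Sigma(t)\le1\}$ is closed, contains $\Sigma$, and is totally bounded modulo $\br1$.
\end{Lemma}

\begin{proof}
Only the last claim needs proof. Let $C$ be a link from $\zeta$ to $\xi$ between finite multiples of $X$, with $\|C\|_\Sigma\le\eps$. Then $T=\eps^{-1}\left(\begin{smallmatrix}0&C\\C^*&0\end{smallmatrix}\right)$ is admissible, so (\ref{link}) gives
\begin{equation}\label{link2}
|\omega_\zeta(t)-\omega_\xi(t)|\le\eps L^\Sigma(t)\qquad(t\in\ct_\sa).
\end{equation}
By (L) and the density of the vector states, our set is equicontinuous on $S(\ct)$. Links of rank one show that the oscillations of its members are at most $2\sup_{x\in\Sigma}\|x\|$. The Arzel\`a--Ascoli theorem completes the proof.
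\end{proof}

Any family of bounded commutators can be built into a Dirac operator at no cost in summability.

\begin{Lemma}\label{mass}
Let $F$ be self-adjoint with compact resolvent on a representation space $X$, and let $\mathcal S$ be a nonempty set of bounded self-adjoint operators on finite multiples of $X$. There is a self-adjoint $D'$ with compact resolvent on a countable multiple of $X$ such that
\[
L_{D'}(t)=\max\Big\{L_F(t),\ \sup_{T\in\mathcal S}\|[T,t]\|\Big\}\qquad(t\in\ct).
\]
If $F$ is $s$-summable, $D'$ can be chosen $s$-summable.
\end{Lemma}

\begin{proof}
As $\ct$ is separable, a countable subset of $\mathcal S$ gives the same supremum. List it as $T_1,T_2,\dots$, with each member repeated infinitely often. Put $F_j:=(1-1/j)T_j+F/j$, with the appropriate multiple of $F$. Then $\sup_jL_{F_j}$ is the stated maximum: one inequality is convexity, and the other follows by taking $j=1$ and $j\to\infty$. Let
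\[
D':=\bigoplus_j\begin{pmatrix}m_j&F_j\\F_j&-m_j\end{pmatrix},\qquad m_j\ge j.
\]
The scalars $m_j$ do not affect commutators, and the square of the $j$-th block is two copies of $F_j^2+m_j^2$. So $D'$ has compact resolvent. If $F$ is $s$-summable, so is $F_j$, and we take $m_j$ so large that $\Tr(F_j^2+m_j^2)^{-s/2}\le2^{-j}$.
\end{proof}

\begin{Prop}\label{build}
Let $X$ carry a faithful representation of $\ct$ which contains $H$. Let $\Sigma\subseteq\ct_\sa$ be totally bounded, with $q(\Sigma)=B$ and with $\Sigma\cap\ci$ total in $\ci$. There are self-adjoint operators $F$ on $X$ with compact resolvent and $L_F\le1$ on $\Sigma$. For each of them
\[
L:=\max\{L_D\circ q,\ L_F,\ L^\Sigma\}
\]
is the seminorm of a metric triple which extends $(A,H,D)$, and $L\le1$ on $\Sigma$. The triple can be chosen $s$-summable if $D$ and $F$ are. Its width is at most $w$ if every unit vector in a finite multiple of $X$ admits a link $C$ from a vector in a finite multiple of $H$ with $\|C\|_\Sigma\le w$.
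\end{Prop}

\begin{proof}
One choice is $F=\sum_{j\ge1}(1-y_j)$, where $(y_j)$ is a nested approximate unit for the compacts on $X$ with $\|y_j\|_\Sigma\le2^{-j}$. Given $F$, take $D'$ from Lemma \ref{mass} with $L_{D'}=\max\{L_F,L^\Sigma\}$. Use the operator $D\oplus D'$ and the algebra $\Lip(D')\cap q^{-1}(A)$, which is dense because it contains $\Sigma$. The triple is metric by Lemma \ref{hull}. It extends the given one because $L\le1$ on $\Sigma$ and $q(\Sigma)=B$. The bound on the width follows from (\ref{link2}) and the density of the vector states.
\end{proof}

The next lemma provides a substitute for the operator $PD$ of the Toeplitz case. Only $m=2$ is needed before Section \ref{seccomp}.

\begin{Lemma}\label{tails}
Let $\rho>r$, and let $\Sigma_0\subseteq\ct_\sa$ be totally bounded with $q(\Sigma_0)=B$. The convex hull of any nested approximate unit for $\ci$ contains a nested approximate unit $(u_n)_{n\ge0}$ such that
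\[
\Sigma:=\{x-\tfrac12(u_2x+xu_2):x\in\Sigma_0\},\qquad N_m:=1+\sum_{n=3}^m(1-u_n)
\]
have the following properties for all $m\ge2$.
\begin{itemize}
\item[(i)] The elements of $\Sigma$ have norm at most $\rho$, and $\|N_m\|_\Sigma\le\rho$.
\item[(ii)] Every unit vector $\xi$ in any representation admits a link $C$ from a vector in a finite multiple of $H$ with $\|N_mC\|_\Sigma\le\rho$.
\end{itemize}
\end{Lemma}

\begin{proof}
Put $\theta:=(\rho-r)/8$. Take $(u_n)$ quasicentral, and pass to a subsequence such that for all $n$:
\begin{itemize}
\item[(a)] $u_n$, $(1-u_n)^{1/2}$ and $(u_{n+1}-u_n)^{1/2}$ have $\|\cdot\|_{\Sigma_0}\le2^{-n}\theta$;
\item[(b)] $\|(1-u_n)x\|\le\rho$ for $x\in\Sigma_0$;
\item[(c)] each unit vector annihilated by $u_n$ admits a link $C$ from a finite multiple of $H$ with $\|C\|_{\Sigma_0}\le2^{-n}\theta$.
\end{itemize}
To see that (c) is possible, note that the compact sets $\{\phi\in S(\ct):\phi(u_n)=0\}$ decrease to $S(\ca)$. For $O$ as in (L), the open sets $\omega_\zeta+O$, with $\zeta$ in a finite multiple of $H$, cover $S(\ca)$. Hence they cover these compact sets for large $n$. Property (i) follows from (a) and (b), since the $u_n$ commute.

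For (ii) put $g_0:=u_0^{1/2}$, $g_j:=(u_j-u_{j-1})^{1/2}$ for $0<j<m$, and $g_m:=(1-u_{m-1})^{1/2}$. Then $\sum g_j^2=1$, and $u_{j-2}g_j=0$ for $j\ge2$. Choose vectors $\zeta_j$ in finite multiples of $H$ with $\|\zeta_j\|=\|g_j\xi\|$, and contractions $C_j$ with $C_j\zeta_j=g_j\xi$. By (c) we can have $\|C_j\|_{\Sigma_0}\le2^{2-j}\theta$ for $j\ge2$. The row $C:=(g_0C_0,\dots,g_mC_m)$ is a link from $\bigoplus\zeta_j$ to $\xi$. For $2\le n\le m$ we have $(1-u_n)g_j=0$ when $j<n$, so
\[
\|(1-u_n)C\|_{\Sigma_0}\le2^{-n}\theta+\sum_{j\ge n}(2^{1-j}+2^{2-j})\theta\le13\cdot2^{-n}\theta.
\]
Let $x\in\Sigma_0$ and $x':=x-\frac12(u_2x+xu_2)$. Then
\[
x'C-Cq(x)=\tfrac12[x,u_2]C-[(1-u_2)C,x]-u_2Cq(x),
\]
so $\|C\|_\Sigma\le r+4\theta$. For $n\ge3$ we have $(x'-x)(1-u_n)=\frac12u_2[x,u_n]$, so $\|(1-u_n)C\|_\Sigma\le14\cdot2^{-n}\theta$ for $3\le n\le m$. Summing, we get $\|N_mC\|_\Sigma\le r+8\theta=\rho$.
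\end{proof}

\begin{Thm}\label{main}
Let $(A,H,D)$ be metric and let $\rho>\frac12\diam S(\ca)$. There is a metric triple $(A_t,K,D_0)$ for $\ct$, with seminorm $L$, such that
\begin{itemize}
\item[(i)] it extends $(A,H,D)$, and every $a\in B$ has a self-adjoint lift $x$ with $L(x)\le1$ and $\|x\|\le\rho$;
\item[(ii)] its width is at most $\rho$, and $A_t\cap\ci$ is dense in $\ci$;
\item[(iii)] for $\alpha,\beta>0$ with $\alpha\beta\le1$, the operator $D_{\alpha,\beta}:=\alpha^{-1}D\oplus\beta D_0$ defines a metric triple on $A_t$ which extends $(A,H,D/\alpha)$, with seminorm
\[
L_{\alpha,\beta}=\max\{\alpha^{-1}L_D\circ q,\ \beta L\}.
\]
\end{itemize}
If $D$ and some flat operator are $s$-summable, all of these triples can be chosen $s$-summable.
\end{Thm}

\begin{proof}
Let $F$ be flat. The totally bounded set $B$ lies in the closed convex hull of a null sequence in $\ca_\sa$ \cite[Proposition 1.e.2]{LT}. Lift this to a null sequence in $\ct_\sa$ on which $L_F\le1$. The closed convex hull of the lifts is compact, so its image contains $B$, and $L_F\le1$ on it by (F1). Let $\Sigma_0$ be the part of it which lies over $B$.

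Apply Lemma \ref{tails} with an approximate unit in $\Lip(F)$. By the Leibniz rule $L_F$ is bounded on the resulting set $\Sigma$, and after scaling $F$ we have $L_F\le1$ there. Add to $\Sigma$ a null sequence $(k_i)$ in $\ci_\sa$ which is total in $\ci$, with $\|k_i\|\le\rho$ and $L_F(k_i)\le1$. The links of Lemma \ref{tails} for $m=2$ still satisfy $\|C\|_\Sigma\le\rho$, since $[C,k_i]=-k_iC$. Proposition \ref{build}, applied with $D\oplus F$, gives (i), (ii) and the summability. Finally (iii) follows from (i), as $L_{\alpha,\beta}\ge\beta L$ and $\beta\le1/\alpha$.
\end{proof}

\section{Summability of the extended triples}\label{secsum}

It remains to find summable flat operators. In this section $Q$ is the Dirac operator, on a space $X$, of some $s$-summable triple for $\ct$. It need not be related to $D$ in any way. We use the elementary inequality
\begin{equation}\label{syl}
\|y\|\le\frac{\|ay-yb\|}{\lambda-\mu}\qquad\text{for Hermitian matrices }a\ge\lambda>\mu\ge b.
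\end{equation}

\begin{Lemma}\label{band}
Let $V:Y\to X$ be an isometry which intertwines two representations of $\ct$, with $V^{-1}(\dom Q)$ dense. There is a positive $s$-summable $F$ on $Y$ with the following property. For $t\in\ct_\sa$ and $\eta>0$ there is $x\in B(Y)_\sa$ such that $t-x$ is compact on $Y$, $\|x\|\le6\|t\|$ and $L_F(x)\le\eta$.
\end{Lemma}

\begin{proof}
The operator $S:=QV$ is closed and densely defined. Put $M:=(1+S^*S)^{1/2}$. By the min-max principle $\Tr M^{-s}<\infty$. Choose $R_k\uparrow\infty$ such that the eigenvalues $\mu>R_k$ of $M$ satisfy $\sum\mu^{-s}\le2^{-k(s+1)}$, and put
\[
F:=f(M),\qquad f(\lambda):=\sum_{k\ge1}2^{-k}\frac{R_k\lambda}{R_k+\lambda}.
\]
As $f(\lambda)\ge2^{-k-2}\lambda$ for $0<\lambda\le R_{k+1}$, we have $\Tr F^{-s}<\infty$. Moreover $f'(\lambda)\to0$ as $\lambda\to\infty$.

Suppose first that $\ell:=L_Q(t)<\infty$. Let $P_j$ be the spectral projection of $M$ for $[2^j,2^{j+1})$, and put $t_{ij}:=P_itP_j$. For $\xi,\zeta\in\dom S$,
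\[
\langle St\xi,S\zeta\rangle-\langle S\xi,St\zeta\rangle=\langle[Q,t]V\xi,S\zeta\rangle-\langle S\xi,[Q,t]V\zeta\rangle,
\]
so $\|[M^2,t_{ij}]\|\le2\ell(2^i+2^j)$. Since $[M^2,t_{ij}]=M[M,t_{ij}]+[M,t_{ij}]M$, (\ref{syl}) gives $\|[M,t_{ij}]\|\le2\ell$. A second use of (\ref{syl}) gives $\|t_{ij}\|\le4\ell\,2^{-\max\{i,j\}}$ for $|i-j|\ge2$. Hence $t$ differs by a compact operator from
\[
x_n:=\sum_{i,j\ge n,\ |i-j|\le1}t_{ij},
\]
and $\|x_n\|\le3\|t\|$. The identity
\[
[F,t_{ij}]=\sum_k2^{-k}R_k^2(R_k+M)^{-1}[M,t_{ij}](R_k+M)^{-1}
\]
shows that $L_F(x_n)\le6\ell f'(2^n)\to0$. A general $t$ is the sum of a series in $\Lip(Q)_\sa$ whose norms have sum at most $2\|t\|$, and we treat the terms separately.
\end{proof}

\begin{Prop}\label{prime}
If $\ci$ is prime, there is a positive $s$-summable flat operator on an irreducible representation of $\ct$.
\end{Prop}

\begin{proof}
Being separable and prime, $\ci$ has a faithful irreducible representation $\sigma$ on a space $H_0$, which we extend to $\ct$. We first show that the conclusion of Lemma \ref{band} holds on $H_0$.

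Suppose $\sigma(\ct)$ contains a nonzero compact operator. Then $\sigma(\ci)$ contains all of them, so there is a projection $p\in\ci$ such that $\sigma(p)$ has rank one, and $p\ct p=\bc p$. Replacing $p$ by a nearby projection we may assume $p\in\Lip(Q)$. Take unit vectors $\xi\in\sigma(p)H_0$ and $\zeta\in p\dom Q$. They define the same state, so $V\sigma(t)\xi:=t\zeta$ defines an isometry to which the lemma applies.

Otherwise apply the lemma to the inclusion of $Y:=\overline{\ci X}$, which is allowed by (F2). The representation on $Y$ has the same kernel $\{t:t\ci=0\}$ as $\sigma$. Its image contains no nonzero compact operator, for otherwise it would contain a projection with one-dimensional corner, and this would have rank one in $\sigma$. By Voiculescu's theorem \cite[Section II.5]{Da} the two representations are unitarily equivalent modulo the compacts, and we transport $F$ to $H_0$.

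Next we absorb compact operators into $\ci$. We claim that for every self-adjoint compact $k$ and $\eta>0$ there is $z\in\ci_\sa$ with
\begin{equation}\label{absorb}
\|z\|\le2\|k\|,\qquad L_F(\sigma(z)-k)\le\eta.
\end{equation}
By Kaplansky's theorem there are $z_n\in\ci_\sa$ with $\|z_n\|\le\|k\|$ and $\sigma(z_n)\to k$ strongly. Choose a bounded sequence of self-adjoint $x_n$ with $\sigma(z_n)-x_n$ compact and $L_F(x_n)\le\eta/2$. After compressing $x_n$ by the spectral projection of $F$ for $[n,\infty)$, we also have $x_n\to0$ strongly. The compact operators $k-\sigma(z_n)+x_n$ then tend to $0$ weakly in the Banach space of compacts, so convex combinations of them tend to $0$ in norm. This gives $z'\in\ci_\sa$ and a self-adjoint compact $k'$ with
\[
\|z'\|\le\|k\|,\qquad\|k'\|\le\|k\|/2,\qquad L_F(\sigma(z')-k+k')\le\eta/2.
\]
Repeat the step with $k'$ and $\eta/2$, and so on. Summation and (F1) prove (\ref{absorb}).

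Now let $t\in\ct_\sa$, and write $\sigma(t)=x+k$ with $k$ compact, $\|k\|\le7\|t\|$ and $L_F(x)\le\eta$. With $z$ as in (\ref{absorb}) we have $\|t-z\|\le15\|t\|$ and $L_F(t-z)\le2\eta$, which provides the required lifts. Finally apply (\ref{absorb}) to $k-PkP$, where $P$ is a large finite rank spectral projection of $F$. This gives an arbitrarily small $z$ with $t-z\in\Lip(F)$, so $\Lip(F)$ is dense.
\end{proof}

For a general ideal we use Lemma \ref{assemble} instead. We need almost invariant cut-offs which are dominated by elements of $\ci$ with polynomially bounded seminorm. Apply Lemmas \ref{hull} and \ref{mass} to a null sequence in $\Lip(Q)_\sa$ with dense span. This allows us to assume that $(\Lip(Q),X,Q)$ is metric. Below we use the minimax theorem for a function on a product of convex sets which is affine in each variable and continuous in one variable, that variable ranging over a compact set.

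\begin{Lemma}\label{cover}
There is $c\ge1$, depending only on $Q$, with the following property. Let $G$ be a finite set of self-adjoint contractions in $\ct$, let $h\in\ci$ be a positive contraction, and let $\xi_1,\dots,\xi_m$ be unit vectors in $\dom Q$ fixed by $h$. Suppose that $R\ge2$ is an upper bound for $m$, $L_Q(h)$, all $\|Q\xi_i\|$ and all $L_Q(t)$, $t\in G$. Then there are positive contractions $v\in B(X)$ and $b\in\ci$ such that
\[
L_Q(b)\le R^c,\quad\|v\|_G\le2/R,\quad\langle(1-v)\xi_i,\xi_i\rangle\le1/R,\quad\|vp\|\le1/R,
\]
where $p$ is the spectral projection of $b$ for $[0,R^{-c}]$.
\end{Lemma}

\begin{proof}
Let $g$ run over the unitaries $t/2\pm i(1-t^2/4)^{1/2}$, $t\in G$. Then $t=g+g^*$, and the power series of the square root gives $L_Q(g)\le R$. Let $\cv$ be the w*-compact convex set of positive contractions $v$ on $X$ with $g^*vg-v\le1/R$ for all $g$. Its members satisfy $\|v\|_G\le2/R$. Put $\eps:=R^{-2}$, let $\phi_0$ be the density operator of $m^{-1}\sum\omega_{\xi_i}$, and for a density operator $\phi$ put
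\[
\val(\phi):=\min_{v\in\cv}\big(\Tr\phi_0(1-v)+\Tr\phi v\big).
\]
Let $\mathcal E$ be the set of positive contractions $b\in\ci$ with $L_Q(b)\le R^c$. We claim that for a suitable $c$
\begin{equation}\label{claim}
\val(\phi)>\eps\quad\Longrightarrow\quad\Tr\phi b\ge2R^{-c}\ \text{ for some }b\in\mathcal E.
\end{equation}
This implies the lemma. Indeed, $\val$ is concave, so $\{\val>\eps\}$ is convex. The set $\mathcal E$ is convex, and it is norm compact because $Q$ is metric. By minimax one $b$ works in (\ref{claim}) for all $\phi$. Then $\val(\phi)\le\eps$ for every $\phi$ supported in $p$. By minimax again, some $v\in\cv$ satisfies $\Tr\phi_0(1-v)+\|pvp\|\le\eps$; if $p=0$ we take $v=1$. This $v$ has the stated properties. We prove (\ref{claim}) in three steps.

\smallskip
\emph{Duality.} Introduce positive trace class multipliers $\sigma_g$ for the constraints which define $\cv$. Minimax gives
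\[
\val(\phi)=\sup_{(\sigma_g)}\Big(1-\Tr\tau_--\frac1R\sum_g\Tr\sigma_g\Big),
\]
where $\tau_\pm$ are the positive and negative parts of $\tau:=\phi-\phi_0+\sum_g(g\sigma_gg^*-\sigma_g)$. So there is a choice with $\Tr\tau_-\le1-\eps$ and $\sum\Tr\sigma_g\le R$, and
\[
\phi+\tau_-+\sum_gg\sigma_gg^*=\phi_0+\tau_++\sum_g\sigma_g.
\]
Choose vectors $\psi,\psi_\pm,\nu_g\in X\otimes\ell^2$ whose reduced operators on $X$ are $\phi,\tau_\pm,\sigma_g$. Put $\psi_0:=m^{-1/2}\sum\xi_i\otimes e_i$, $\nu:=(\nu_g)_g$ and $\Gamma:=\bigoplus_g g\otimes1$. The vectors $(\psi,\psi_-,\Gamma\nu)$ and $(\psi_0,\psi_+,\nu)$ have the same reduced operator on $X$, so some partial isometry $1\otimes U$ maps the first to the second. Thus the contraction $Y:=(1\otimes U)(1\oplus1\oplus\Gamma)$ satisfies
\[
Y(f,\nu)=(f_0,\nu),\qquad f:=(\psi,\psi_-),\quad f_0:=(\psi_0,\psi_+),
\]
and $L_{Q\otimes1}(Y)\le R$.

\smallskip
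\emph{Removal of the catalyst $\nu$.} Write $Y=(Y_{ij})_{i,j=0,1}$, where the index $1$ refers to the space containing $\nu$. Define $z\in(0,1)$ by $1-z=\eps^2/(16R)$, and put
\[
\Theta:=Y_{00}+zY_{01}(1-zY_{11})^{-1}Y_{10}.
\]
The Neumann series gives $L_{Q\otimes1}(\Theta)\le4R(1-z)^{-2}$. For a vector $y$ put $y':=(1-zY_{11})^{-1}Y_{10}y$. Then $Y(y,zy')=(\Theta y,y')$, so $\Theta$ is a contraction. Moreover $Y(0,zf'-\nu)=(\Theta f-f_0,f'-\nu)$. Since $zf'-\nu=z(f'-\nu)-(1-z)\nu$, convexity of the squared norm gives
\[
\|\Theta f-f_0\|^2\le\|zf'-\nu\|^2-\|f'-\nu\|^2\le(1-z)\|\nu\|^2\le\eps^2/16.
\]
Let $\Theta'$ be the upper left corner of $\Theta$, and put $x:=(h\otimes1)\Theta'$. This is a contraction in the spatial tensor product $\ci\otimes B(\ell^2)$, with $L_{Q\otimes1}(x)\le M:=R+4R(1-z)^{-2}$. Pairing $\Theta f$ with $(\psi_0,0)$ we find
\[
|\langle x\psi,\psi_0\rangle|\ge1-\|\psi_-\|-\eps/4\ge1-\sqrt{1-\eps}-\eps/4\ge\eps/4.
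\]

\smallskip
\emph{Choice of a matrix entry.} We have $\|(Q\otimes1)x^*\psi_0\|\le M+R$. Let $d$ be the rank of the spectral projection of $|Q|$ for $[0,8(M+R)/\eps]$. Applying this projection changes $x^*\psi_0$ by at most $\eps/8$ and produces a vector in $X\otimes W$, for some $W\subseteq\ell^2$ of dimension at most $d$. Hence $|\langle x(1\otimes P_W)\psi,\psi_0\rangle|\ge\eps/8$. Write $(1\otimes P_W)\psi=\sum_k\psi^k\otimes w_k$ in an orthonormal basis of $W$. Let $x_{ik}\in\ci$ be the matrix entry of $x$ from $w_k$ to $e_i$, for $i\le m$. Then $\|x_{ik}\psi^k\|\ge\eps/(8md)$ for some $i,k$. The positive contraction $b:=x_{ik}^*x_{ik}$ satisfies
\[
\Tr\phi b\ge\|x_{ik}\psi^k\|^2\ge\Big(\frac{\eps}{8md}\Big)^2,\qquad L_Q(b)\le2M.
\]
Since $Q$ is $s$-summable, $d$ is bounded by a fixed power of $R$, as are $M$, $m$ and $1/\eps$. This proves (\ref{claim}).
\end{proof}

\begin{Prop}\label{finite}
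For any ideal $\ci$ there is a finitely summable flat operator.
\end{Prop}

\begin{proof}
Put $X_1:=\overline{\ci X}$. By (F2) there are unit vectors $\xi_i\in\dom Q$ which are total in $X_1$, and positive contractions $h_n\in\ci\cap\Lip(Q)$ with $h_n\xi_i=\xi_i$ for $i\le n$. Take self-adjoint contractions $t_i\in\Lip(Q)$ whose real multiples are dense in $\ct_\sa$. Let $\gamma_n$ be the maximum of $n$, $L_Q(h_n)$, and all $L_Q(t_i)$ and $\|Q\xi_i\|$ with $i\le n$. Choose $j_0\ge1$ with $4^{j_0}\ge\gamma_1$.

Suppose $j_{n-1}$ and $u_1,\dots,u_{n-1}$ have been chosen, and put $\lambda:=\max_{i<n}L_Q(u_i)$, with $\lambda=0$ for $n=1$. Choose $j_n>j_{n-1}$ with $R:=4^{j_n}\ge\max\{\lambda,\gamma_{n+1}\}$. For $j_{n-1}<j\le j_n$ apply Lemma \ref{cover} with $R_j:=\max\{4^j,\lambda\}$ to
\[
G=\{t_1,\dots,t_n,u_1,\dots,u_{n-1}\},\qquad h_n,\qquad\xi_1,\dots,\xi_n .
\]
This gives $v_j$, $b_j$ and $p_j$. Put
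\[
b:=\sum_{j_0<j\le j_n}b_j,\qquad\eta:=R^{-c-2},\qquad u_n:=b(b+\eta)^{-1}.
\]
Then $L_Q(u_n)\le L_Q(b)/\eta\le R^{2c+3}$. It follows that
\begin{equation}\label{growth}
4^j\le R_j\le4^{(2c+3)j}\qquad\text{for all }j>j_0.
\end{equation}
For $j\le j_n$ we have $1-p_j\le R^cb$, so $\|(1-u_n)(1-p_j)\|^2\le R^c\eta=R^{-2}$. Therefore
\begin{equation}\label{covered}
\|(1-u_n)v_j\|\le2/R_j\qquad(j_0<j\le j_n).
\end{equation}
Since $v_j\xi_i\to\xi_i$, this also shows that $u_n\to1$ strongly on $X_1$.

Put $\chi_j:=(1+R_j^{-4}Q^2)^{-1}$, and let $y_j$ be the compression of $v_j\chi_jv_j$ to $X_1$. Let $j_{n-1}<j\le j_n$. As $\|[\chi_j,t]\|\le R_j^{-2}L_Q(t)$, we have $\|y_j\|_G\le5/R_j$. By (\ref{covered}), $\|[y_j,u_l]\|\le4/R_j$ for $l\ge n$. For $i\le n$,
\[
\|(1-\chi_j)^{1/2}v_j\xi_i\|\le R_j^{-2}\|Q\xi_i\|+\|(1-v_j)\xi_i\|\le2R_j^{-1/2}.
\]
Together with $1-v_j\chi_jv_j\le2(1-v_j)+v_j(1-\chi_j)v_j$ this gives $\langle(1-y_j)\xi_i,\xi_i\rangle\le6/R_j$. So Lemma \ref{assemble} yields a flat operator $F$ on $X_1$. It has at most as many eigenvalues below $2^{j-1}$ as $|Q|$ has below $R_j^2$. By (\ref{growth}) this number is bounded by a fixed power of $2^j$, so $F$ is finitely summable.
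\end{proof}

\begin{Thm}\label{summable}
Let $(A,H,D)$ be a spectral triple for $\ca$.
\begin{itemize}
\item[(i)] If it is finitely summable, then it has a finitely summable extension if and only if $\ct$ has some finitely summable spectral triple.
\item[(ii)] If it is $s$-summable and $\ci$ is prime, then it has an $s$-summable extension if and only if $\ct$ has some $s$-summable spectral triple.
\end{itemize}
When these conditions hold and $(A,H,D)$ is metric, the whole family of Theorem \ref{main} can be chosen with the stated summability.
\end{Thm}

\begin{proof}
Necessity is trivial. For the rest combine Propositions \ref{prime} and \ref{finite} with Theorems \ref{extend} and \ref{main}.
\end{proof}

\section{On the limits of $(A_t,L_{\alpha,\beta})$}

Let $L$ be as in Theorem \ref{main}. Following \cite[Section 5]{CI} we use the parameter set
\[
\cp:=\{(\alpha,\beta):\alpha\ge0,\ \beta>0,\ \alpha\beta\le1\}\cup\{(0,\infty)\}.
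\]
For $\alpha>0$ let $M_{\alpha,\beta}$ be the compact quantum metric space $((A_t)_\sa,L_{\alpha,\beta})$. Let $M_{0,\beta}$ be the space of the metric triple $(A_t\cap\cc,K,\beta D_0)$ for $\cc$, and let $M_{0,\infty}$ be a point. Note that an extended triple with seminorm $L$ and width $w$ satisfies
\begin{equation}\label{width}
\|t\|\le\|q(t)\|+wL(t)\qquad(t\in(A_t)_\sa).
\end{equation}

\begin{Lemma}\label{bridge}
For Lip-norms on two unital subspaces of $\ct_\sa$, the distance $\dist_q$ is at most the Hausdorff distance, in norm, between the Lipschitz balls.
\end{Lemma}

\begin{proof}
If $\eps$ exceeds the Hausdorff distance, then $\|t-t'\|/\eps$ is a bridge in the sense of \cite[Section 5]{RiMem}. For the resulting metric, the two restrictions of a state of $\ct$ are at most $\eps$ apart. Every state of either subspace is such a restriction.
\end{proof}

\begin{Thm}\label{lipschitz}
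For $(\alpha,\beta)$ and $(\gamma,\delta)$ in $\cp$,
\begin{align*}
\dist_q(M_{\alpha,\beta},M_{0,\beta})&\le2\rho\alpha,\\
\dist_q(M_{\alpha,\beta},M_{\gamma,\delta})&\le3\rho\,|\alpha-\gamma|+2\rho\,|\beta^{-1}-\delta^{-1}|.
\end{align*}
\end{Thm}

\begin{proof}
With $b:=1/\beta\ge\alpha$, the Lipschitz ball of $M_{\alpha,\beta}$ is
\[
U(\alpha,b):=\{t\in(A_t)_\sa:L_D(q(t))\le\alpha,\ L(t)\le b\},
\]
which increases with both variables. Let $t\in U(\alpha,b)$. After adding a scalar we have $q(t)\in\alpha B$.

Let $0\le\gamma<\alpha$ and $e:=\alpha-\gamma$. Lift $q(t)/\alpha$ to $x$ as in Theorem \ref{main}(i), and put $y:=t-ex$. Then $q(y)\in\gamma B$ and $L(y)\le b+e$, so $t':=by/(b+e)$ lies in $U(\gamma,b)$. By (\ref{width}),
\[
\|t-t'\|\le e\rho+\frac e{b+e}\big(\gamma r+\rho(b+e)\big).
\]
This is at most $3\rho e$, and it equals $2\rho\alpha$ when $\gamma=0$. Next let $\alpha\le b'<b$. Then $b't/b\in U(\alpha,b')$, and its distance to $t$ is at most $(1-b'/b)(\alpha r+\rho b)\le2\rho(b-b')$. Any two parameters are joined by first lowering the larger of $\alpha,\gamma$ and then changing $b$. Now apply Lemma \ref{bridge}.
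\end{proof}

In the other degeneration the finite distances are even constant.

\begin{Thm}\label{beta}
For $t\in A_t$ we have $L_{1,\beta}(t)\to L_D(q(t))$ as $\beta\to0$. Let $\phi,\psi\in S(\ct)$ and $0<\beta\le1$. If $\phi-\psi=\mu\circ q$ for some $\mu\in\ca^*$, then
\[
\dist_{1,\beta}(\phi,\psi)=\sup\{|\mu(a)|:a\in A_\sa,\ L_D(a)\le1\}.
\]
Otherwise $\dist_{1,\beta}(\phi,\psi)\ge d/\beta$, where $d>0$ is the distance between the restrictions of $\phi$ and $\psi$ to $M_{0,1}$.
\end{Thm}

\begin{proof}
The first claim follows from the formula for $L_{1,\beta}$. The ball $U(1,1/\beta)$ is mapped by $q$ onto $B+\br1$, and it contains $\beta^{-1}U(0,1)$. This gives the other two.
\end{proof}

\begin{Thm}\label{prescribed}
Let $(A_c,H_c,D_c)$ be any metric triple for $\cc$ with $A_c=\{t\in\cc:L_{D_c}(t)<\infty\}$. For $0<\alpha\le1$ there are metric triples for $\ct$ which extend $(A,H,D/\alpha)$ and converge to $((A_c)_\sa,L_{D_c})$ in $\dist_q$ as $\alpha\to0$.
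\end{Thm}

\begin{proof}
Write $H_c=H_1\oplus H_2$ with $H_1=\overline{\ci H_c}$, and extend the representation on $H_1$ to $\ct$. Let $\ct$ act on $H_c\otimes H$ by $(t\otimes1)\oplus(1\otimes q(t))$. On $\cc$ this is a multiple of the given representation. Put $X:=H\oplus(H_c\otimes H)$.

The set $B_c:=\{k\in\ci_\sa:L_{D_c}(k)\le1\}$ is totally bounded. Let $\Sigma_0$ be a totally bounded set of self-adjoint lifts of $B$, and put $\Sigma_\alpha:=B_c\cup\alpha\Sigma_0$. Apply Proposition \ref{build} to $D/\alpha$ and $\Sigma_\alpha$, and fix a state $\omega$ which vanishes on $\ci$. The Lipschitz ball of the resulting triple lies between $B_c+\br1$ and $Z_\alpha+\br1$, where
\[
Z_\alpha:=\{t\in\ct_\sa:L^{\Sigma_\alpha}(t)\le1,\ \omega(t)=0\}.
\]
These sets are compact and decrease as $\alpha\downarrow0$. By Lemma \ref{bridge} it suffices to show that every $t$ in their intersection lies in $B_c$.

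A bounded self-adjoint $T$ on $X$ with $\|T\|_{B_c}\le1$ is admissible for small $\alpha$, so $\|[T,t]\|\le1$. All operators supported on the summand $H$ commute with $B_c$. Hence $q(t)$ is a scalar, and $\omega(t)=0$ gives $t\in\ci$. Next take $T=D_c(1+D_c^2/n^2)^{-1}\otimes1$, for which $\|T\|_{B_c}\le1$ by the resolvent identity. Letting $n\to\infty$ and using (F1), we get $L_{D_c}(t)\le1$.
\end{proof}

\section{The width and the condition $\alpha\beta\le1$}

The operator $\alpha D_{\alpha,\beta}$ extends $D$ and has width at most $\rho/(\alpha\beta)$. To go beyond $\alpha\beta\le1$ is therefore to ask for thinner extensions. We first show that the bound $\frac12\diam S(\ca)$ in Theorem \ref{main} cannot be lowered in general.

\begin{exmp}
Let $\ca=M_2(\bc)$ act on the first factor of $\bc^2\otimes\bc^2$, and let $D$ be half the flip. For self-adjoint $a$, $L_D(a)$ is half the distance between the eigenvalues, so $r=1$. Let $\ct=\ca\oplus\bc$ and $p=(0,1)$. Consider any metric extension $D_t$, with seminorm $L$ and width $w$, and put $W:=(1-p)D_tp$. Then $\|W\|=L(p)\ge1/w$ by (\ref{width}).

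Consider the pairs $(a,\lambda)$ with $a$ a traceless symmetry, $\lambda$ real and $L(a,\lambda)\le1$. They form a compact set which maps onto a $2$-sphere with intervals as fibres, so this set is connected. It is invariant under change of sign, so it contains a point $(a,0)$. Then $\|W\|=\|aW\|\le L(a,0)\le1$, and hence $w\ge1=r$.
\end{exmp}

Call the extension \emph{approximately split} if the diagonal embedding of $\ca$ into $\ell^\infty(\ca)/c_0(\ca)$ lifts to a unital $*$-homomorphism $\Phi:\ca\to\ell^\infty(\ct)/c_0(\ct)$.

\begin{Thm}\label{collapse}
For a metric triple $(A,H,D)$ the following are equivalent.
\begin{itemize}
\item[(i)] The extension is approximately split.
\item[(ii)] The triple has metric extensions of arbitrarily small width.
\item[(iii)] Some sequence of metric extensions converges to $(A_\sa,L_D)$ in $\dist_q$.
\end{itemize}
In particular, \textup{(ii)} and \textup{(iii)} do not depend on the triple.
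\end{Thm}

\begin{proof}
(i)$\Rightarrow$(ii). Let $a_1,\dots,a_d$ be an $\eps$-net in $B$. Represent $\Phi(a_i)$ by a bounded sequence $(x_{i,n})_n$ of self-adjoint lifts of $a_i$. For any states $\phi_n$ of $\ct$, their limit along a free ultrafilter, composed with $\Phi$, is a state of $\ca$. So given $k$, for $n$ large every state of $\ct$ has its moments of order at most $k$ in $(x_{i,n})_i$ within $1/k$ of the moments in $(a_i)$ of some state of $\ca$. The latter may be taken to be a vector state of a finite multiple of $H$. By Lemma \ref{moments}, rescaled, we can thus fix $n$ such that every unit vector admits a link $C$ from a finite multiple of $H$ with $\|[C,x_{i,n}]\|\le\eps$ for all $i$.

The Bartle--Graves theorem and truncation give a continuous section $\sigma:\ca_\sa\to\ct_\sa$ with $\|\sigma(a)\|\le\|a\|$. Let $\Sigma$ consist of the elements $x_{i,n}+\sigma(a-a_i)$, with $a\in B$ and $\|a-a_i\|\le\eps$, together with a total null sequence in $\ci_\sa$ of norm at most $\eps$. The links above have $\|C\|_\Sigma\le3\eps$, so Proposition \ref{build} gives an extension of width at most $3\eps$.

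(ii)$\Rightarrow$(i). Let $L_n$ be the seminorms of extensions whose widths tend to $0$. For $a\in A_\sa$ choose self-adjoint lifts $s_n(a)$ with $L_n(s_n(a))\le L_D(a)+1$ and $s_n(1)=1$, and put $s_n(a+ib):=s_n(a)+is_n(b)$. By (\ref{width}), $\limsup\|s_n(a)\|\le\|a\|$ for $a\in A_\sa$. For fixed arguments, the defects of $s_n$ from linearity and multiplicativity lie in $\ci$, and by the Leibniz rule their seminorms $L_n$ are bounded. By (\ref{width}) they tend to $0$. So $(s_n)$ defines a bounded unital $*$-homomorphism on $A$, which extends to the required $\Phi$.

(ii)$\Rightarrow$(iii). The bridges $\|q(t)-a\|/\eps$, $\eps>0$, show that $\dist_q$ is at most the width.

(iii)$\Rightarrow$(ii). The state spaces converge in the Gromov--Hausdorff distance. Suppose all widths exceed some $w>0$. Let $n(\delta)$ be the largest size of a $\delta$-separated subset of $S(\ca)$. This function is monotone and integer valued, so it is constant near some $\delta\in(0,w)$. Each state space of the sequence contains $S(\ca)$ isometrically, and hence contains a $\delta$-separated set of $n(\delta)+1$ points. Convergence gives $n(\delta')\ge n(\delta)+1$ for all $\delta'<\delta$, a contradiction.
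\end{proof}

\section{Applications to extensions by the compacts}\label{seccomp}

Let $\ci$ be the algebra of compact operators on a space $H_0$, on which $\ct$ then acts. Since $\ci$ is prime, Theorem \ref{summable}(ii) applies. If we do not ask for summability, we can instead recover exactly the limit geometry of \cite{CI}, even without a completely positive splitting.

\begin{Thm}\label{compacts}
Let $(A,H,D)$ be metric and $\rho>r$. There are a positive operator $N$ on $H_0$, with compact inverse of norm at most $\rho$, and a triple with the properties \textup{(i)--(iii)} of Theorem \ref{main}, such that
\[
L(k)=\|Nk\|\qquad(k\in\ci_\sa).
\]
A self-adjoint compact $k$ lies in $A_t$ if and only if $kH_0\subseteq\dom N$. Theorems \ref{lipschitz} and \ref{beta} hold for this family.
\end{Thm}

\begin{proof}
Take $\Sigma$, $u_n$ and $N_m$ from Lemma \ref{tails}. The $u_n$ are compact and nested, so they have finite rank and a common eigenbasis, each vector of which is fixed by all but finitely many $u_n$. Thus $N:=\rho^{-1}\lim_mN_m$ is a diagonal operator with $N\ge1/\rho$. Its inverse is compact, since $N\ge(n-1)/\rho$ on $\ker u_n$. By (F1) and Lemma \ref{tails}(i), $L_N\le1$ on $\Sigma$.

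Put $X:=H\oplus H_0$. Consider all operators $W=\rho^{-1}N_mC$ with $\|W\|_\Sigma\le1$, where $C$ is a contraction from a finite multiple of $H$ to a finite multiple of $X$. Apply Lemma \ref{mass} to $D\oplus\frac12N$ and the operators $\left(\begin{smallmatrix}0&W\\W^*&0\end{smallmatrix}\right)$. Call the result $D_0$, and put $L:=L_{D_0}$ and $A_t:=\Lip(D_0)\cap q^{-1}(A)$. Then $L\ge L_D\circ q$, and $L\le1$ on $\Sigma$.

For $k\in\ci_\sa$ we have $L_{N/2}(k)\le\|Nk\|$ and $\|[W,k]\|=\|kW\|\le\|Nk\|$. Conversely, Lemma \ref{tails}(ii) gives $L(k)\ge\rho^{-1}\|kN_m\xi\|$ for all $m$ and all unit vectors $\xi\in H_0$. By monotone convergence $L(k)=\|Nk\|$, the value being finite exactly when $kH_0\subseteq\dom N$. In particular $A_t\cap\ci$ is dense in $\ci$, and $A_t$ is dense in $\ct$.

The Lipschitz ball lies in $\br1+\Sigma+\{k\in\ci_\sa:\|Nk\|\le2\}$, and the last set is compact \cite[Proposition 2.9]{CI}. So the triple is metric. Its width is at most $\rho$ by (\ref{link}) and Lemma \ref{tails}(ii) with $m=2$. This proves (i)--(iii), and the proofs of Theorems \ref{lipschitz} and \ref{beta} use nothing else.
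\end{proof}

\begin{exmp}
Let $\ct$ be the Toeplitz algebra. For every compatible metric on the circle and every $s>0$ there is an $s$-summable triple which induces that metric \cite[Theorem 3.1]{CI2}. We claim that an $s$-summable metric triple for the circle has an $s$-summable metric extension to $\ct$ if and only if $s>1$.

The number operator gives an $s$-summable triple for $\ct$ when $s>1$, so Theorem \ref{summable} applies. Suppose $\ct$ had a $1$-summable triple. Proposition \ref{prime} would give a positive $F$ on $\ell^2(\mathbb N)$, with increasing eigenvalues $\mu_n$ satisfying $\sum(1+\mu_n)^{-1}<\infty$, and a compact perturbation $t$ of the shift with $L_F(t)<\infty$. The gaps $\mu_{n+1}-\mu_n$ are then unbounded. By (\ref{syl}), the spectral projection $P_n$ for $[0,\mu_n]$ satisfies $\|[P_n,t]\|\le L_F(t)/(\mu_{n+1}-\mu_n)$. So $t$ is quasidiagonal, which is impossible for an operator of index $-1$.

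The same index shows that the coordinate function has no invertible lift, so the extension is not approximately split. By Theorem \ref{collapse}, the widths of the metric extensions of any given metric triple are bounded away from zero. Thus for the Toeplitz algebra a bound on $\alpha\beta$ is unavoidable.
\end{exmp}

\end{document}
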